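\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Curve complex geodesics with long first steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Hempel about the first step of a geodesic
from $x$ to $y$ in the curve complex of a surface of genus $g$. It can
happen that no $y$-determined free generator is a first step, and in
the worst case the word length needed to find one is comparable to
$g\cdot\min\{g,d(x,y)\}$. The construction also shows that the bound
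defining the efficient geodesics of Birman, Margalit and Menasco is
optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $x$ and $y$ be curves at distance $d\ge 3$ in the curve complex of
a closed orientable surface $S$ of genus $g\ge2$. Call a curve $v$ a
\emph{first step} from $x$ to $y$ if it is disjoint from $x$ and
$d(v,y)=d-1$. Birman, Margalit and Menasco \cite{BMM} proved that some
first step crosses every arc in the complement of $x\cup y$ at most
$d-1$ times, once bigons are removed. Jin and Menasco \cite{JM} later
gave a bound that is linear in $g$ and independent of $d$.

Hempel had asked whether a much simpler first step can always be
found. When $S$ is cut along $x$, the arcs of $y$ fall into parallel
families, which are dual to a spine of the cut surface. Each maximal
tree in this spine gives a free basis of the fundamental group, called
a \emph{$y$-determined basis}, and its elements are the
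\emph{$y$-determined free generators}. Question~3.2 of the problem
list \cite{Go} asks whether some such generator is a first step, and
whether every such basis contains one. Question~3.3 asks how far one
has to search, in terms of word length in a $y$-determined basis, to
find a first step.

Let $L(g,d)$ be the least number such that, for all $x$ and $y$ at
distance $d$ and every choice of $y$-determined basis, some first step
has word length at most $L(g,d)$. (If $x$ separates, a basis is chosen
on each side.) Our main result answers the first question in the
negative and determines $L(g,d)$ up to a universal factor.

\begin{theorem}\label{main}
Let $S$ be a closed orientable surface of genus $g$.
\begin{enumerate}
\item Suppose $k\ge 2$, $g\ge 2k+4$ and $d\ge k+2$. There are curves
$x$ and $y$ at distance $d$ such that the first step from $x$ to $y$
is unique and has word length at least $k$ in every $y$-determined
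basis. In particular, no $y$-determined free generator is a first
step.
\item Suppose $g\ge 7$ and $d\ge3$, and put
$m=\lfloor (g-4)/3\rfloor$. Then
$$ m\cdot\min\{m,\,d-2\}\ \le\ L(g,d)\ \le\
   (2g-1)\cdot\min\{15(6g-8),\,d-1\}. $$
\end{enumerate}
\end{theorem}

The definitions are given in Section \ref{prelim}. The upper bound in
(2) is a direct consequence of \cite{BMM} and \cite{JM}, and it is the
lower bounds that are new. We do not decide Hempel's first question in
genus less than $8$, nor whether quadratic word length can be needed
when one is free to pick the most favorable basis.

The same construction shows that the constant of Birman, Margalit and
Menasco cannot be lowered at any distance.

\begin{theorem}\label{sharp}
Suppose $d\ge3$ and $g\ge 2d+2$. There are curves $x$ and $y$ at
distance $d$ such that the first step from $x$ to $y$ is unique and
meets some reference arc $d-1$ times.
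\end{theorem}

Taking $d=\lfloor g/2\rfloor-1$, we see that the bound of Jin and
Menasco cannot be replaced by a sublinear function of the genus.

Hempel's questions belong to the problem of computing distance in the
curve complex, whose relevance to Heegaard splittings comes from
\cite{He}. Since the complex is locally infinite, an algorithm has to
confine its search to finitely many neighbors of a vertex. Such
algorithms were found by Leasure \cite{Le} and Shackleton \cite{Sh},
and Bell and Webb \cite{BW} gave one that runs in polynomial time on a
fixed surface. The theorems above measure how much the search can be
confined using the arcs of $y$.

Our main tool is the bounded geodesic image theorem of Masur and
Minsky \cite{MM2}: when two curves have distant projections to a
subsurface, each geodesic between them passes through a curve in the
complement of that subsurface. The idea of using this theorem to build
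geodesics with prescribed vertices appears in work of Birman and
Menasco \cite{BM}, of Ido, Jang and Kobayashi \cite{IJK}, and of
Aougab and Taylor \cite{AT}.

The usual way to force a geodesic through a curve $v$ is to make the
projection to $S\ssm v$ large. That is not available here. If an arc
of $y$ crosses $v$ twice without meeting $x$, then $x$ and $y$ have
nearby projections to $S\ssm v$. We use instead the complement of
$v\cup h$, where $h$ is an arc running along $y$ through all the
crossings. This only forces the geodesic into a neighborhood of
$v\cup h$, and we rule out the other curves in that neighborhood by
induction on the number of crossings.

We also have to ensure that the crossings survive when all curves are
pulled tight. For this we extend $h$ until it ends on an auxiliary
curve, the \emph{anchor}. The construction alternates between two
moves:
\begin{enumerate}
\item move the anchor far from $y$ in the complement of $v\cup h$;
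\item replace $v$ by a curve that misses the anchor and has one more
crossing.
\end{enumerate}
The last anchor is the curve $x$.

\subsection*{Outline}
Section \ref{prelim} reviews Hempel's bases, efficient geodesics and
subsurface projections. Section \ref{frames} introduces the graphs on
which the two moves act. The first move is carried out in Section
\ref{anchor} and the second in Section \ref{growth}. Both theorems are
deduced in Section \ref{proofs}.

\section{Stacks and subsurface projections}\label{prelim}

Throughout, $S$ is a closed oriented surface of genus $g\ge 2$. Let
$X$ be $S$ or a connected essential subsurface of genus at least $2$.
A \emph{curve} in $X$ is a simple closed curve that is essential and
not peripheral, usually considered up to isotopy. The curves are the
vertices of the graph $\CC(X)$, and two distinct curves span an edge
when they can be made disjoint. We write $d(\cdot,\cdot)$ for the path
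metric of $\CC(S)$.

\subsection*{Stacks and word length}
We follow \cite[Section 3]{Go}. Suppose that $d(x,y)\ge3$ and that $x$
and $y$ are in minimal position. Let $T$ be a component of $S$ cut
along $x$. The arcs of $y\cap T$ cut $T$ into disks. A maximal family
of parallel arcs is a \emph{stack}, and a disk that is not a rectangle
is \emph{large}. The surface $T$ deformation retracts to a graph
$\Gamma$ with a vertex in each large disk and an edge across each
stack.

A maximal tree $\Delta\subset\Gamma$ gives a free basis $\BB$ of
$\pi_1(T)$, with one element for each edge outside $\Delta$. These are
the $y$-determined bases. Each has at most $2g-1$ elements. For a
closed curve $w$ in $T$, the \emph{word length} $\ell_\BB(w)$ is the
least length of a word in $\BB$ representing the free homotopy class
of $w$. For a proper arc $\gamma$ in $T$, let $i(w,\gamma)$ be the
least number of times that a closed curve homotopic to $w$ in $T$
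crosses $\gamma$.

\begin{lemma}\label{length}
Let $\gamma_1,\dots,\gamma_r$ be arcs of $y\cap T$, one from each
stack whose edge lies outside $\Delta$. Then
$$\ell_\BB(w)=\sum_{j=1}^r i(w,\gamma_j).$$
Moreover $\ell_\BB(w)\ge i(w,\gamma)$ for every arc $\gamma$ of
$y\cap T$.
\end{lemma}

\begin{proof}
Represent $w$ by a reduced closed path in $\Gamma$. A lift of this
path to the universal cover crosses each lift of an arc $\gamma$ of
$y\cap T$ at most once. So the path runs exactly $i(w,\gamma)$ times
over the edge dual to $\gamma$. Its edges outside $\Delta$ spell the
cyclically reduced word of $w$, which gives the formula. The rest of
the path consists of $\ell_\BB(w)$ reduced paths in $\Delta$, possibly
constant, and each of these uses a given edge at most once. This gives
the inequality.
\end{proof}

\subsection*{Efficient geodesics}
Let $v$ be a first step from $x$ to $y$, and put the three curves
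pairwise in minimal position. A \emph{reference arc} is an arc in
minimal position with $v$ whose interior is disjoint from $x\cup y$.
The following result is needed only for upper bounds.

\begin{theorem}[\cite{BMM}, \cite{JM}]\label{efficient}
If $d(x,y)=d\ge3$, then some first step from $x$ to $y$ meets every
reference arc at most $d-1$ times, and some first step meets every
reference arc at most $15(6g-8)$ times.
\end{theorem}

\subsection*{Subsurface projections}
Let $Y\subset X$ be a proper connected essential subsurface of genus
at least $2$. A curve in $X$ \emph{misses} $Y$ if it can be isotoped
off $Y$, and otherwise it \emph{cuts} $Y$. A curve $a$ that cuts $Y$
has a projection $\pi_Y(a)$, a nonempty set of curves in $Y$ obtained
by surgering $a\cap Y$ along $\partial Y$. We write $d_Y(a,b)$ for the
diameter of $\pi_Y(a)\cup\pi_Y(b)$ in $\CC(Y)$. We use three results
of Masur and Minsky.
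\begin{itemize}
\item If $a$ and $b$ are disjoint and cut $Y$, then $d_Y(a,b)\le2$
\cite[Lemma 2.3]{MM2}.
\item There is a constant $M=M(g)$ such that, if every vertex of some
geodesic in $\CC(X)$ from $a$ to $b$ cuts $Y$, then $d_Y(a,b)\le M$
\cite[Theorem 3.1]{MM2}.
\item If a homeomorphism $\varphi$ is supported in $Y$ and is
pseudo-Anosov there, and $a$ and $b$ cut $Y$, then
$d_Y(\varphi^N(a),b)\to\infty$ as $N\to\infty$ \cite{MM1}.
\end{itemize}
Set $B=M+3$.

\begin{lemma}\label{barrier}
Let $a$ and $z$ be curves in $X$ that cut $Y$, with $d_Y(a,z)\ge B$.
If $w$ is equal to $a$ or disjoint from it, then every geodesic in
$\CC(X)$ from $w$ to $z$ has a vertex that misses $Y$.
\end{lemma}

\begin{proof}
We may assume that $w$ cuts $Y$. Then
$d_Y(w,z)\ge d_Y(a,z)-2>M$.
\end{proof}

\section{Graphs and frames}\label{frames}

All of our configurations will be specified as abstract ribbon graphs,
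that is, finite graphs with a cyclic order on the edge ends at each
vertex. In this section we explain how to place them in $S$ and how to
read off intersections from them.

\subsection*{Admissible graphs}
The \emph{rank} of a graph is its first Betti number. A connected
graph $G\subset S$ is \emph{admissible} if its rank is between $1$ and
$g-2$ and $S\ssm G$ is connected. Let $N(G)$ be a regular neighborhood
of $G$, and let $Y(G)$ be the closure of its complement.

If $N(G)$ has genus $p$ and $q$ boundary components, then $G$ has rank
$2p+q-1$, and $Y(G)$ is connected of genus $g-(p+q-1)\ge2$. A curve
misses $Y(G)$ exactly when it is homotopic into $G$. Since $G$ does
not separate $S$, its first homology with $\mathbb Z/2$ coefficients
injects into that of $S$. Every connected subgraph of $G$ of positive
rank is again admissible.

\begin{lemma}\label{extend}
Let $G\subset S$ be admissible. Let $G'$ be an abstract connected
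ribbon graph of rank at most $g-2$ that contains a subdivision of $G$
as a ribbon subgraph. Then the inclusion of $G$ extends to an
embedding of $G'$ in $S$ that respects the cyclic orders and has
admissible image.
\end{lemma}

\begin{proof}
Thicken $G'$ to an oriented surface. By the count above, we can glue
on one connected surface to obtain a closed oriented surface $S'$ of
genus $g$. The complements of $N(G)$ in $S'$ and in $S$ are connected,
and they have the same Euler characteristic and the same number of
boundary components. Hence the identity of $N(G)$ extends to an
orientation preserving homeomorphism $S'\to S$.
\end{proof}

We will mostly extend a graph by adding a circle that crosses it
transversely at $j$ given points. This raises the rank by $j$.

Identify the universal cover of $S$ with $\HH^2$ using any hyperbolic
metric. Statements about the cyclic order of endpoints of lifts do not
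depend on this choice.

\begin{lemma}\label{paths}
Let $G$ be admissible.
\begin{enumerate}
\item Each component of the preimage of $G$ in $\HH^2$ is a tree.
\item A curve that is homotopic into each of two subgraphs $G_1$ and
$G_2$ is homotopic into $G_1\cap G_2$.
\item Suppose that two reduced closed paths in $G$ have no edge in
common, and that lifts of them cross transversely at a vertex. Then
the geodesics with the same endpoints as these lifts cross. In
particular the two paths cannot be homotoped to be disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Y(G)$ is not a disk, $N(G)$ is $\pi_1$-injective, which gives (1).
As $Y(G)$ is not an annulus either, essential closed curves in $N(G)$
that are homotopic in $S$ are homotopic in $N(G)$. A free homotopy
class in a graph contains only one reduced closed path, so (2)
follows.

In (3), the two lifts are lines in a tree with no common edge, so they
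meet only at the given vertex. If they had a common endpoint at
infinity, the covering translations along them would have a common
nontrivial power. This power would have two different axes in the
tree, which is impossible. So the four endpoints are distinct, and
they are linked because the lines cross exactly once.
\end{proof}

\subsection*{Frames}
Fix an integer $m\ge1$. A \emph{broom} is a tree with $m+1$ edges, all
incident to one central vertex. One edge is the \emph{handle} and the
other $m$ are the \emph{bristles}. The other ends of the edges are the
\emph{tips}.

\begin{definition}
A \emph{frame} of \emph{weight} $n\ge1$ is a triple $(c,t,v)$, where
$c$ and $v$ are disjoint simple closed curves and $t$ is an embedded
broom, such that
\begin{enumerate}
\item $t\cap c$ is the set of tips of $t$;
\item $v$ meets $t$ in exactly $n$ points, all in the interior of the
handle, and crosses the handle in the same direction at each of them;
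\item the graph $c\cup t\cup v$ is admissible.
\end{enumerate}
\end{definition}

The graph $c\cup t\cup v$ has rank $m+n+1$. We call $c$ the
\emph{anchor}. The \emph{core} $h$ is the smallest subarc of the
handle containing $v\cap t$; it is a point when $n=1$. The
\emph{exterior} of the frame is
$$Z=Y(v\cup h).$$
The anchor is a nonseparating curve in $Z$.

Let $S_c$ denote $S$ cut along $c$. The \emph{arcs of the frame} are
the proper arcs $\gamma_1,\dots,\gamma_m$ in $S_c$, where $\gamma_j$
is the union of the handle and the $j$-th bristle. They form a basis
of $H_1(c\cup t,c;\mathbb Z/2)$, so by admissibility they are linearly
independent in
$$H_1(S,c;\mathbb Z/2)=H_1(S_c,\partial S_c;\mathbb Z/2).$$
All crossings of $v$ with $\gamma_j$ have the same sign, and therefore
\begin{equation}\label{weight}
i(v,\gamma_j)=n \qquad (j=1,\dots,m).
\end{equation}

\subsection*{Following and avoiding}
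Let $y$ be a curve in minimal position with $c$, and let $\gamma$ be
an essential proper arc in $S_c$. We say that $y$ \emph{follows}
$\gamma$ if $\gamma$ is properly isotopic to an arc of $y\cap S_c$. We
say that $y$ \emph{avoids} $\gamma$ if $\gamma$ is properly isotopic
to an arc disjoint from $y$.

Both conditions can be read in $\HH^2$. Make $c$ and $y$ geodesic. A
lift of $\gamma$ joins two distinct lifts $C_0$ and $C_1$ of $c$ that
bound a common complementary region, and this pair determines the
proper isotopy class of $\gamma$. So $y$ follows $\gamma$ if and only
if some lift of $y$ crosses both $C_0$ and $C_1$. By the bigon
criterion for arcs \cite[Section 1.2]{FM}, $y$ avoids $\gamma$ if and
only if no lift of $y$ is disjoint from $C_0\cup C_1$ and separates
$C_0$ from $C_1$.

We say that $y$ follows, or avoids, a frame if it does so for each arc
of the frame. This depends only on $c$ and $t$.

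\begin{definition}
Let $(c,t,v)$ be a frame. Suppose that $c'$ is a simple closed curve
disjoint from $c\cup v$ that crosses each bristle once and crosses the
handle once, between its tip and the core. Suppose also that
$c\cup c'\cup t\cup v$ is admissible. Let $t'\subset t$ be the broom
whose tips are the points of $c'\cap t$. The frame $(c',t',v)$ is
called a \emph{trimming} of $(c,t,v)$.
\end{definition}

Trimming does not change $v$, the weight, the core or the exterior.

\begin{lemma}\label{trim}
If $y$ follows a frame then it follows every trimming of that frame.
The same holds with ``avoids'' in place of ``follows''.
\end{lemma}

\begin{proof}
The curves $c$ and $c'$ are disjoint and are not isotopic. Choose a
hyperbolic metric in which both are geodesic, and make $y$ geodesic.

Let $\gamma$ be an arc of the frame, with a lift running from $C_0$ to
$C_1$. This lift crosses the preimage of $c'$ twice, first in a line
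$C_0'$ and then in a line $C_1'$. These lines are distinct by Lemma
\ref{paths}(1). Thus $C_0,C_0',C_1',C_1$ are disjoint geodesics, and
each of the middle two separates those listed before it from those
listed after it. The corresponding arc of the trimming lifts to an arc
from $C_0'$ to $C_1'$.

A geodesic that crosses $C_0$ and $C_1$ must cross $C_0'$ and $C_1'$,
which proves the first statement. A geodesic that is disjoint from
$C_0'$ and $C_1'$ and separates them is also disjoint from $C_0$ and
$C_1$ and separates those. This proves the second.
\end{proof}

\section{Moving the anchor}\label{anchor}

Fix a curve $y$. A frame $(c,t,v)$ with exterior $Z$ is \emph{remote}
if $y$ cuts $Z$ and
$$d_Z(c,y)\ge B.$$
One could make a frame remote by applying a power of a pseudo-Anosov
map of $Z$, but $y$ might then no longer follow it. We show that the
same can be achieved by trimming.

\begin{proposition}\label{remote}
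Let $(c,t,v)$ be a frame of weight $n$ whose exterior $Z$ is cut by
$y$, and suppose $g\ge 2m+n+4$. Then a finite sequence of trimmings
makes the frame remote.
\end{proposition}

\begin{proof}
Fix a curve $z\in\pi_Z(y)$. Put $G=c\cup t\cup v$ and $Y=Y(G)$. This
is a proper subsurface of $Z$, since $c$ misses it. Let $\delta(c,t)$
be the least distance in $\CC(Z)$ from $z$ to a curve of $Z$ that
misses $Y$. Then
$$d_Z(c,y)\ge\delta(c,t).$$
It therefore suffices to find a trimming that strictly increases
$\delta$, since we can then repeat the process.

Adding a circle $c'$ as in the definition of a trimming gives a ribbon
graph of rank $2m+n+2\le g-2$. By Lemma \ref{extend}, a trimming
$(c',t',v)$ exists. Put $G'=c'\cup t'\cup v$ and $Y'=Y(G')\subset Z$.

We claim that no curve of $Z$ misses both $Y$ and $Y'$. By Lemma
\ref{paths}(2), applied to $G\cup G'$, such a curve would be homotopic
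into $G\cap G'=t'\cup v$. This graph deformation retracts to
$v\cup h$, which lies outside $Z$. The curve would then be peripheral
in $Z$, a contradiction.

As $c'$ misses $Y'$, the subsurface $Y'$ is proper in $Z$. So some
component $b$ of $\partial Y'$ is not peripheral in $Z$. The curve $b$
misses $Y'$, so it cuts $Y$ by the claim. Let $\varphi$ be supported
in $Y$ and pseudo-Anosov there. If $z$ cuts $Y$, choose $N$ with
$d_Y(\varphi^N(b),z)\ge B$, and otherwise let $N=0$. Since $\varphi$
fixes a neighborhood of $G$ pointwise, $(\varphi^N(c'),t',v)$ is also
a trimming of $(c,t,v)$. The subsurface complementary to its graph is
$\varphi^N(Y')$.

Let $w$ be any curve of $Z$ that misses $\varphi^N(Y')$. It cuts
$Y=\varphi^N(Y)$ by the claim, and it is equal to or disjoint from
$\varphi^N(b)$. A geodesic in $\CC(Z)$ from $w$ to $z$ has a vertex
that misses $Y$: either $z$ is such a vertex, or Lemma \ref{barrier}
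applies with $X=Z$. This vertex is different from $w$, so the geodesic
has length at least $\delta(c,t)+1$. Hence
$\delta(\varphi^N(c'),t')\ge\delta(c,t)+1$.
\end{proof}

\section{Remote frames force geodesics}\label{growth}

The following property will be carried along in the induction.

\begin{definition}
A frame $(c,t,v)$ with exterior $Z$ has \emph{depth} $D\ge1$ if
$d(v,y)=D$ and every curve $w\ne v$ that misses $Z$ satisfies
$d(w,y)>D$.
\end{definition}

If a frame has depth $D$, then $y$ cuts its exterior, and every
trimming has depth $D$ as well. In weight $1$ the only curve that
misses $Z$ is $v$, so the condition just says that $d(v,y)=D$.

\begin{lemma}\label{force}
Let $(c,t,v)$ be a remote frame of depth $D$ with exterior $Z$. Let
$w$ be a curve that cuts $Z$ and is equal to or disjoint from $c$.
Then $d(w,y)\ge D+1$, with equality if and only if $w$ is disjoint
from $v$. In the case of equality, every geodesic from $w$ to $y$
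begins with the edge from $w$ to $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier}, any geodesic from $w$ to $y$ has a vertex $w'$
that misses $Z$. As $w'\ne w$, we have
$$d(w,y)=d(w,w')+d(w',y)\ge 1+D.$$
Equality forces $d(w,w')=1$ and $w'=v$. Conversely, if $w$ is disjoint
from $v$ then $d(w,y)\le D+1$.
\end{proof}

\begin{proposition}\label{step}
Let $(c,t,v)$ be a remote frame of weight $n$ and depth $D$.
\begin{enumerate}
\item We have $d(c,y)=D+1$, and $v$ is the only first step from $c$ to
$y$.
\item If $g\ge m+2n+4$, there is a frame $(c,t,u)$ of weight $n+1$ and
depth $D+1$.
\item If $n=1$ and $g\ge m+5$, there is a frame $(c,t,u)$ of weight
$1$ and depth $D+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Lemma \ref{force} with $w=c$.

For (2), the points of $v$ divide the handle into $n+1$ intervals.
Choose a point in the interior of each, and add a circle $u$ that
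crosses the handle at these points, always in the same direction. The
resulting ribbon graph has rank $m+2n+2\le g-2$. By Lemma \ref{extend}
we can realize $u$ in $S$ so that $c\cup t\cup v\cup u$ is admissible.
Then $(c,t,u)$ is a frame of weight $n+1$. Its core $h'$ contains the
old core $h$, and $u$ is disjoint from $v$.

Let $w$ be a curve that misses the new exterior, so that $w$ is
homotopic into $u\cup h'$. This graph is disjoint from $c$, and hence
so is $w$. The intersection
$$(u\cup h')\cap(v\cup h)=h$$
is contractible, so by Lemma \ref{paths}(2) the curve $w$ is not
homotopic into $v\cup h$. In other words $w$ cuts the old exterior.
Lemma \ref{force} now gives $d(w,y)\ge D+1$, with equality exactly
when $w$ is disjoint from $v$. In particular $d(u,y)=D+1$.

Suppose that $w\ne u$. The reduced closed path representing $w$ in
$u\cup h'$ is then not contained in the circle $u$. So it runs along a
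segment of $h'$ between two consecutive points of $u$. The curve $v$
crosses this segment transversely and has no edge in common with
$u\cup h'$. By Lemma \ref{paths}(3), $w$ cannot be made disjoint from
$v$. Thus $d(w,y)>D+1$, and the new frame has depth $D+1$.

For (3), add a circle $u$ that crosses the handle once, away from $v$.
The rank becomes $m+3\le g-2$, so Lemma \ref{extend} applies again.
The curve $u$ is disjoint from $c$ and $v$, and it cuts $Y(v)$ by
Lemma \ref{paths}(2). So $d(u,y)=D+1$ by Lemma \ref{force}.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We first combine the two moves.

\begin{proposition}\label{build}
Let $m,k\ge1$ and $g\ge\max\{2m+k+4,\ m+2k+2\}$.
\begin{enumerate}
\item For every $d\ge k+2$ there are a curve $y$ and a frame $(x,t,v)$
of weight $k$ such that $y$ follows the frame, $d(x,y)=d$, and $v$ is
the only first step from $x$ to $y$.
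\item The same holds for every $d\ge k+1$ with ``avoids'' in place of
``follows''.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with a frame $(c,t,v)$ of weight $1$. One exists by Lemma
\ref{extend}, applied to a nonseparating curve $c$.

For (2), let $y$ be any curve in $Y(c\cup t\cup v)$. Then $y$ avoids
the frame, and the frame has depth $1$.

For (1), add $m$ edges $e_1,\dots,e_m$ to the graph of the frame. The
edge $e_j$ joins the tip of the $j$-th bristle to the tip of the
handle, and at both ends it is attached on the side of $c$ opposite to
$t$. Take $m$ parallel strands along the handle, and continue them
along the bristles and then along the edges $e_j$. The order in which
the $e_j$ arrive at the tip of the handle can be chosen freely, and we
choose it so that the strands close up into one simple closed curve
$y$. The enlarged ribbon graph has rank $2m+2\le g-2$, so Lemma
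\ref{extend} realizes it as an admissible graph.

The curve $y$ is represented by a reduced closed path that has no edge
in common with $c$ or $v$. This path contains each arc $\gamma_j$ of
the frame, and it crosses $c$ transversely at both ends of $\gamma_j$.
By Lemma \ref{paths}(3), $y$ follows the frame. By the same lemma $y$
cannot be made disjoint from $v$. Both curves are disjoint from any
curve in the complement of the enlarged graph, so $d(v,y)=2$ and the
frame has depth $2$.

In either case $y$ now stays fixed. Apply Proposition \ref{step}(3)
until the depth is $d-k$, and then apply Proposition \ref{step}(2)
$k-1$ times. Before each application, and once more at the end, use
Proposition \ref{remote} to make the frame remote. The hypothesis on
$g$ covers all of these steps, since Proposition \ref{remote} is used
with $n\le k$ and Proposition \ref{step}(2) with $n\le k-1$.

The moves of Proposition \ref{step} do not change the anchor or the
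broom. By Lemma \ref{trim}, therefore, $y$ follows or avoids the frame
at every stage, as it did at the start. We end with a remote frame of
weight $k$ and depth $d-1$. Let $x$ be its anchor, and apply
Proposition \ref{step}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), apply Proposition \ref{build}(1) with $m=1$. This is
permitted because $2k+4\ge\max\{k+6,2k+3\}$ for $k\ge2$. The curve $x$
is nonseparating, and $v$ is the only first step. Since $y$ follows
the frame, \eqref{weight} gives an arc $\gamma$ of $y\cap S_x$ with
$i(v,\gamma)=k$. By Lemma \ref{length}, $\ell_\BB(v)\ge k$ for every
$y$-determined basis $\BB$.

For the lower bound in (2), put $k=\min\{m,d-2\}$. As $g\ge3m+4$,
Proposition \ref{build}(1) applies. It gives $m$ arcs of $y\cap S_x$,
isotopic to the arcs of the frame, each having intersection number $k$
with the only first step $v$. These arcs are independent in
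$H_1(S_x,\partial S_x;\mathbb Z/2)$. So they lie in different stacks,
and their union does not separate $S_x$. Removing the $m$ dual edges
therefore leaves $\Gamma$ connected, and some maximal tree contains
none of them. For the corresponding basis $\BB$, Lemma \ref{length}
gives $\ell_\BB(v)\ge mk$.

For the upper bound, let $x$ and $y$ be any curves at distance $d$,
and let $v$ be a first step satisfying the smaller of the two bounds
in Theorem \ref{efficient}. Let $T$ be the component of $S$ cut along
$x$ that contains $v$. A close parallel copy of an arc of $y\cap T$ is
a reference arc. So for any $y$-determined basis, each term of the sum
in Lemma \ref{length} is at most $\min\{15(6g-8),d-1\}$, and there are
at most $2g-1$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Proposition \ref{build}(2) with $m=1$ and $k=d-1$, noting that
$k\ge 2$ and $g\ge2k+4$. Put $x$, $y$ and the only first step $v$
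pairwise in minimal position. Since $y$ avoids the frame,
\eqref{weight} gives a proper arc $\gamma$ in $S_x$ that is disjoint
from $y$ and has $i(v,\gamma)=d-1$.

A bigon between $\gamma$ and $v$ cannot be entered by $x$ or $y$,
since these curves miss the interior of $\gamma$ and form no bigons
with $v$. So we can remove all such bigons while keeping the interior
of $\gamma$ disjoint from $x\cup y$. The result is a reference arc
that meets $v$ at least $d-1$ times. As $v$ is the only first step,
Theorem \ref{efficient} shows that the number is exactly $d-1$.
\end{proof}

\end{document}
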